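# Which K3 surfaces with a non-symplectic automorphism of odd prime order are product-quotients?

Claude

*Autonomous unpublished manuscript*

**Abstract.** K3 surfaces with a non-symplectic automorphism of odd prime order form 42 families. Garbagnati and Penegini realized 33 of them as quotients of a product of two curves by a cyclic group, and left open whether other groups give the rest. We settle the remaining nine families, allowing every finite group. Five consist of product-quotients, but need a non-abelian group. The very general member of each of the other four is not a product-quotient. We also show that K3 product-quotients of two curves of genus at least 2 have at most four moduli.

## 1. Introduction

We work over $\mathbb C$. A *presentation* of a K3 surface $X$ is a birational map
$$(B\times C)/G\dashrightarrow X,$$
where the finite group $G$ acts faithfully on the smooth projective curves $B$ and $C$, and diagonally on their product. Faithfulness is no restriction, since one can first divide by the kernels. We call $X$ a *product-quotient* if it has a presentation.

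Let $\sigma$ be a non-symplectic automorphism of $X$ of odd prime order $p$. The pairs $(X,\langle\sigma\rangle)$ form $24,7,5,3,1,1,1$ families for $p=3,5,7,11,13,17,19$ respectively [AST]. A member of a family is *very general* if its period avoids a suitable countable union of locally closed submanifolds of smaller dimension. Let $D_p$ be the curve $v^2=u^p-1$, with the automorphism $\delta_p(u,v)=(\zeta_pu,v)$.

### Previous results

Garbagnati and Penegini proved the following.

**Theorem** ([GP, Theorem 1.1]). *Suppose that $\sigma$ fixes at least two curves if $p=3$, and at least one curve if $5\le p\le 13$. Then $X$ has a presentation with $C=D_p$ and $G=\mathbb Z/2p$, and $\langle\sigma\rangle$ is induced by $1\times\langle\delta_p\rangle$.*

They show that $\mathbb Z/p$ and $\mathbb Z/2p$ give no further families, and state that they cannot exclude other groups. They announce, without proof, that other groups do occur for some families of order 3.

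Moonen [Mo] constructed 144 families of K3 product-quotients with cyclic groups. Isotrivial elliptic K3 surfaces are studied in [Sa]. The known obstructions to isotrivial families of curves concern very general K3 surfaces of Picard number one [Mo, Theorem B], or families of smooth curves; see Chen–Gounelas [CG] and the references there. They do not apply here, because the images in $X$ of the factors may be arbitrarily singular.

### New results

**Theorem A.** *Let $\sigma$ be a non-symplectic automorphism of odd prime order $p$ of a K3 surface $X$.*

1. *Suppose that $p=3$ and $\sigma$ fixes exactly one curve. Then $X$ has a presentation with $C=D_3$ and $G\subset\mathbb Z/3\times S_3$, and $\langle\sigma\rangle$ is induced by $1\times\langle\delta_3\rangle$. If $X$ is very general in its family, the group of every presentation of $X$ is non-abelian of order at least $18$.*
2. *Suppose that $p\le 11$, that $\sigma$ fixes no curve, and that $X$ is very general in its family. Then $X$ has no presentation, for any finite group.*

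Together with [GP], this gives the complete classification.

**Corollary.** *The very general member of one of the 42 families is a product-quotient if and only if $\sigma$ fixes a curve or $p\in\{17,19\}$. This holds for exactly 38 families.*

Part (2) is the main result. It assumes no compatibility between $\sigma$ and the presentation, and no bound on the group or the genera. Since isotrivial fibrations are birational to product-quotients [Se], it says that these surfaces carry no isotrivial pencil, even with base points. It does not decide whether they are dominated by a product of curves.

For general members, the existence statement in (1) follows easily from the known triple-cover models [Ko, MOT]. What we add there is the case of all members and the optimality of the group.

The method also gives a bound that does not involve automorphisms.

**Theorem B.** *The periods of the K3 surfaces that have a presentation with $g(B),g(C)\ge2$ lie in a countable union of submanifolds of dimension at most $4$.*

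The four-dimensional family with $p=5$ in [GP] shows that this is sharp.

### The nine remaining families

The following data are taken from [AST, Theorem 0.1 and Table 1]. Here $d$ is the dimension of the family and $\rho$ is the Picard number of its very general member. Weights $(w,w')$ at a fixed point mean that a suitable generator of $\langle\sigma\rangle$ acts there as $\operatorname{diag}(\zeta_p^w,\zeta_p^{w'})$.

| $p$ | fixed locus | $d$ | $\rho$ |
|---|---|---|---|
| 3 | one curve and $n$ points, $0\le n\le4$ | $9-n$ | $2+2n$ |
| 3 | 3 points | 6 | 8 |
| 5 | 4 points | 3 | 6 |
| 7 | 3 points, of weights $(2,6)$ or $(3,5)$ | 2 | 4 |
| 11 | 2 points, of weights $(2,10)$ and $(5,7)$ | 1 | 2 |

We write $T$ for the transcendental lattice of $X$ and $\omega$ for a nonzero holomorphic 2-form.

## 2. The construction for order three

Call $(Z,L,E)$ *admissible* if $Z$ is a smooth projective rational surface, $E$ is a disjoint union of at most four smooth rational curves of negative self-intersection, $L\not\subset E$ is an irreducible curve, and
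$$-3K_Z\equiv 2L+E.$$

**Lemma 2.1.** *If $(Z,L,E)$ is admissible, then $Z$ has a $\mathbb P^1$-fibration for which $E$ is contained in fibres.*

*Proof.* We use induction on $\rho(Z)$. For each component $E_j$ of $E$, adjunction gives $L\cdot E_j=E_j^2+3$, so $E_j^2\ge-3$. If some $E_j^2=-1$, contract $E_j$ and apply induction.

Otherwise $E$ consists of $a$ curves of square $-3$ and $b$ curves of square $-2$. Contract $E$ to obtain a log terminal projective surface $Y$, and denote images in $Y$ by bars. Since $-K_Y\equiv\frac23\bar L$, there is a $K_Y$-negative extremal contraction. If it maps onto a curve, we are done.

Suppose that it is birational, with exceptional curve $\bar\Gamma$. Then $\bar\Gamma^2<0<\bar L\cdot\bar\Gamma$, so the strict transform $\Gamma$ differs from $L$. Also $\Gamma^2<0$ and $K_Z\cdot\Gamma<0$, so $\Gamma$ is a $(-1)$-curve. We have
$$2L\cdot\Gamma+E\cdot\Gamma=3,\qquad 0>\bar\Gamma^2\ge-1+\tfrac13E\cdot\Gamma .$$
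Hence $E\cdot\Gamma=1$. Contracting $\Gamma$ gives an admissible triple, and induction applies.

The remaining possibility is $\rho(Y)=1$. Then $Z$ has signature $1-a-b$. The class of $E$ is congruent to $K_Z$ modulo 2. Joining the components by tubes represents it by a smoothly embedded sphere. By Kervaire–Milnor [KM], the square of a characteristic sphere is congruent to the signature modulo 16. Thus 16 divides $2a+b+1$, which is impossible because $a+b\le4$. ∎

*Proof of existence in Theorem A(1).* The automorphism $\sigma$ acts by a scalar at each of its $n\le4$ isolated fixed points. Blow them up and divide by $\sigma$. The quotient $Z$ is smooth. The branch locus consists of the image $L$ of the fixed curve and a disjoint union $E$ of $n$ rational $(-3)$-curves. The ramification formula gives $-3K_Z\equiv2L+E$. Since $q(Z)=0$, the surface $Z$ is rational, so the triple is admissible.

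A general fibre of the fibration in Lemma 2.1 misses $E$ and meets $L$ in three points. Its preimage is a cyclic triple cover of $\mathbb P^1$ with three branch points. So the generic fibre of $X\dashrightarrow\mathbb P^1$, with a suitable generator of $\langle\sigma\rangle$, is a twisted form of $(D_3,\delta_3)$ over $\mathbb C(t)$.

The automorphism group of this pair is the centralizer of $\delta_3$ in $\operatorname{Aut}(D_3)$, namely
$$\operatorname{Fix}(\delta_3)\rtimes\mu_6\cong\mathbb Z/3\times S_3 .$$
The twisted form is therefore given by a homomorphism from the absolute Galois group of $\mathbb C(t)$ to this finite group. Let $G$ be its image and $B\to\mathbb P^1$ the corresponding Galois cover. Galois descent identifies $X$ birationally with $(B\times D_3)/G$, and the chosen generator with $1\times\delta_3$. ∎

## 3. Hodge theory of a presentation

If a finite-order operator $\gamma$ on $W$ has eigenvalues $e^{2\pi i\lambda_j}$ with $0\le\lambda_j<1$, put $\operatorname{age}(\gamma|W)=\sum\lambda_j$.

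Let a finite group $H$ act faithfully on a curve $Z$, with quotient of genus $h$. Let $\gamma_i$ be the local monodromies, one for each branch point. Their product lies in $[H,H]$, and if $h=0$ they can be chosen to generate $H$ and have product 1. With the appropriate orientation, the Chevalley–Weil formula gives, whenever $W^H=0$,
$$\dim (H^{1,0}(Z)\otimes W)^H=(h-1)\dim W+\sum_i\operatorname{age}(\gamma_i|W),\tag{1}$$
$$\dim (H^1(Z)\otimes W)^H=(2h-2)\dim W+\sum_i\operatorname{codim}W^{\gamma_i}.\tag{2}$$

Fix a presentation of $X$. Since $q(X)=0$, both $B/G$ and $C/G$ are rational. Throughout, $g$ is the genus of $C$, and $\gamma_1,\dots,\gamma_r$ are the local monodromies of $B\to B/G$. Since $p_g(X)=1$, formula (1) gives
$$\sum_{i=1}^r\operatorname{age}(\gamma_i|H^{1,0}(C))=g+1.\tag{3}$$

The rational Hodge structure $M=(H^1(B,\mathbb Q)\otimes H^1(C,\mathbb Q))^G$ contains $T_{\mathbb Q}$. For an irreducible representation $W$ of $G$, put
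$$B_W=(H^1(B)\otimes W)^G,\qquad C_W=(H^1(C)\otimes W^*)^G.$$
Then $M_{\mathbb C}=\bigoplus_W B_W\otimes C_W$. Let $b^+(W)$ and $b^-(W)$ be the dimensions of the $(1,0)$ and $(0,1)$ parts of $B_W$, and let $b(W)$ be their sum. Define $c^\pm(W)$ and $c(W)$ likewise. The numbers $b(W)$ and $c(W)$ are invariant under Galois conjugation of $W$. Moreover $b^-(W)=b^+(W^*)$, $c^-(W)=c^+(W^*)$, and
$$\sum_W b^+(W)c^+(W)=1.\tag{4}$$
Let $V$ be the unique irreducible representation contributing to (4), and let $\mathbb Q(V)$ be its character field.

The next lemma extends the analysis of cyclic groups in [GP, §4] and [Mo, §4].

**Lemma 3.1.** *Suppose that $\operatorname{rk}T>4$. Then $V\not\cong V^*$, and after possibly exchanging $B$ and $C$ we have*
$$c(V)=1,\qquad \operatorname{rk}T\le[\mathbb Q(V):\mathbb Q]\,b(V)\le 2g(B).$$
*Every element of $\mathbb Q(V)$ is the eigenvalue on $\omega$ of a Hodge endomorphism of $T_{\mathbb Q}$.*

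*Proof.* The sum of the $B_W\otimes C_W$ over the Galois conjugates $W$ of $V$ is a rational Hodge substructure containing $\omega$. Hence it contains $T$.

If $V$ were self-dual, every conjugate would be self-dual with $b=c=2$, and would contribute to (4). Then $V$ would be its only conjugate, and $\operatorname{rk}T\le4$. So $V\not\cong V^*$, and (4) gives $b^-(V)c^-(V)=0$. After exchanging the curves if necessary, $c(V)=1$, and the inequalities follow.

The centre of $\mathbb Q[G]$ acts on $M$ through the second factor, by Hodge endomorphisms. It preserves $T_{\mathbb Q}$ and acts on $\omega$ by the central character of $V$, whose image is $\mathbb Q(V)$. ∎

When $\operatorname{rk}T>4$, we always order the curves so that $c(V)=1$.

Suppose that $V=\operatorname{Ind}_H^GV_0$ and $B/H\cong\mathbb P^1$; the case $H=G$ is allowed. Let $\Sigma\subset B/H$ be the set of points whose local monodromy acts nontrivially on $V_0$. After ordering, it defines a point $[\Sigma]\in M_{0,n}$, where $n=|\Sigma|$.

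**Lemma 3.2.** *There is a countable collection of holomorphic maps, defined on open subsets of the universal covers of the spaces $M_{0,n}$, with the following property. In every such situation, the period of the marked surface $X$ is the value of one of these maps at a point over $[\Sigma]$.*

*Proof.* Realize $V_0$ over $\bar{\mathbb Q}$, and let $N\subset H$ be its kernel. Frobenius reciprocity gives
$$B_V=(H^1(B/N)\otimes V_0)^{H/N}.$$
The cover $B/N\to\mathbb P^1$ is branched exactly over $\Sigma$. As $\Sigma$ moves, $B_V$ is locally constant and the line $B_V^{1,0}$ varies holomorphically.

The line $C_V$ is defined over $\bar{\mathbb Q}$. Tensoring with a generator and pushing forward to $X$ gives a linear map $B_V\to H^2(X,\mathbb C)$, defined over $\bar{\mathbb Q}$, that sends $B_V^{1,0}$ onto $\mathbb C\omega$. There are only countably many choices for the group, the representation, the monodromy and this linear map. ∎

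**Lemma 3.3.** *Let $X$ be very general in one of the nine families.*

*(a) The automorphism $\sigma$ acts trivially on $\operatorname{NS}(X)$, and $\mathbb Q(V)\subset\mathbb Q(\zeta_p)$ for every presentation.*

*(b) Every non-symplectic automorphism of $X$ of order $p$ is a power of $\sigma$.*

*(c) For every presentation and every $(H,V_0)$ as above, $[\Sigma]$ lies on no subvariety of $M_{0,n}$ of dimension less than $d$ defined over $\bar{\mathbb Q}$. In particular $|\Sigma|\ge d+3$ and $r\ge d+3$.*

*Proof.* (a) The periods of the family fill an open subset of the projectivization of an eigenspace of $\sigma^*$, and this eigenspace is defined over $\mathbb Q(\zeta_p)$. For a very general period, $T$ is the orthogonal complement of the invariant lattice. Also, every rational endomorphism of $T_{\mathbb Q}$ having $\omega$ as an eigenvector is scalar on the whole eigenspace. That scalar lies in $\mathbb Q(\zeta_p)$. Now apply Lemma 3.1.

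(b) Such an automorphism $\sigma'$ commutes with $\sigma$ on $\operatorname{NS}(X)$ and on $T$, hence on $X$. So some $\sigma'\sigma^{-j}$ is symplectic of order dividing $p$. A symplectic automorphism of odd prime order forces $\rho\ge12$ [Ni]. Therefore $\sigma'=\sigma^j$.

(c) This follows from Lemma 3.2, since there are only countably many such subvarieties. ∎

## 4. Bounds for the isotrivial fibration

In this section $g\ge2$.

### Ages of automorphisms of curves

Let $\gamma\ne1$ be an automorphism of $C$ of order $m$, and let $h$ be the genus of $C/\langle\gamma\rangle$. We say that $\gamma$ has

- *type R* if $h=0$;
- *type I* if $h\ge1$ and $m=2$;
- *type O* if $h\ge1$ and $m\ge3$.

Put
$$\varepsilon(\gamma)=\operatorname{age}(\gamma|H^{1,0}(C))-\frac{g-1}4 .$$
Related inequalities for general singular fibres are proved by Lu and Tan [LT].

**Lemma 4.1.** *For type R, $\varepsilon>1/8$. For type I with $f$ fixed points, $\varepsilon=f/8$. For type O, $\varepsilon\ge(g-1)/12$. If $g$ is even, then $\varepsilon\ge1/4$ for types I and O.*

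*Proof.* Write $a$ for the age.

*Type I.* Riemann–Hurwitz gives $2(g-h)=g-1+f/2$, and $a=(g-h)/2$.

*Type R.* Let $B'\to\mathbb P^1$ be a cyclic cover with $m$ branch points, each with local monodromy $\gamma$. Let $\phi$ be the relatively minimal model of $(B'\times C)/\langle\gamma\rangle\to\mathbb P^1$. The surface has $q=0$, and $p_g=ma-g$ by (1). Hence
$$\chi_\phi=\chi(\mathcal O)+g-1=ma>0.$$
Each of the $m$ singular fibres is a contraction of a tree of rational curves, so it has Euler number at least 2. Thus the relative Euler number satisfies $e_\phi\ge2gm$.

Noether's formula says that $12\chi_\phi=K_\phi^2+e_\phi$. Xiao's slope inequality [Xi] says that $K_\phi^2\ge(4-4/g)\chi_\phi$. Together they give $a\ge g^2/(4g+2)$, that is,
$$\varepsilon\ge\frac{g+1}{8g+4}>\frac18 .$$

*Type O.* Let $n_x$ be the ramification indices of $C\to C/\langle\gamma\rangle$. By (1), for $0<j<m$ the eigenvalue $e^{2\pi ij/m}$ has multiplicity $h-1+\sum_x\{jq_x/n_x\}$, for certain $q_x$ prime to $n_x$. For $q$ prime to $n$ and $l\ge0$, the rearrangement inequality gives
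$$\sum_{v=1}^{n-1}(ln+v)\Big\{\frac{vq}n\Big\}\ge\frac{ln(n-1)}2+\frac{n^2-1}6\ge\frac{n(n-1)}6(2l+1).$$
Summing over $0\le l<m/n_x$ for each $x$, we obtain
$$a\ge\frac{m-1}2(h-1)+\frac m6\sum_x\Big(1-\frac1{n_x}\Big)\ge\frac{g-1}3 .$$
The last step uses $(m-1)/2\ge m/3$ and Riemann–Hurwitz.

Finally, let $g$ be even. Then $f\equiv2\pmod4$ for type I. Type O requires $g\ge3$ by Riemann–Hurwitz, hence $g\ge4$. ∎

Write $\varepsilon_i,h_i,f_i$ for the invariants of $\gamma_i$ acting on $C$. Equation (3) becomes
$$\sum_i\varepsilon_i=2-\frac{(r-4)(g-1)}4.\tag{5}$$

### Contracted curves

Let $\tilde S$ be the minimal resolution of $S=(B\times C)/G$, and let $F$ be the class of a fibre of $\tilde S\to B/G$. The birational map $\tilde S\to X$ is a morphism. Call its exceptional curves *contracted*. They are smooth and rational, and
$$K_{\tilde S}=\sum_{E\text{ contracted}}\kappa_EE,\qquad\kappa_E\ge1 .$$
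Let $k$ be the number of contracted curves that are *horizontal*, meaning that $E\cdot F>0$.

**Lemma 4.2.** *We have*
$$\dim M=2\sum_i(g-h_i)-4g\le20+k.\tag{6}$$
*Moreover:*

*(a) $k\le2g-2$.*

*(b) If $\gamma_i$ has type I, then $k\le g-1+f_i/2$.*

*(c) If three of the $\gamma_i$ have type I, with $f$ fixed points in total, then $4k\le2g-2+3f$.*

*Proof.* The equality in (6) is (2). Let $\ell$ be the number of exceptional curves of $\tilde S\to S$. Then $b_2(\tilde S)=2+\dim M+\ell$. The fibres of $S\to B/G$ are irreducible, and no fibre of $\tilde S\to B/G$ is contracted entirely. So at most $\ell$ vertical curves are contracted, and $b_2(\tilde S)\le22+\ell+k$. This proves (6).

Adjunction gives $\sum\kappa_E(E\cdot F)=2g-2$, which proves (a).

A fibre of type I has the form $2Y+A_1+\dots+A_{f_i}$, where the $A_j$ are smooth rational $(-2)$-curves. If $A_j$ is not contracted, then $K_{\tilde S}\cdot A_j=0$ shows that it misses all contracted curves. If $A_j$ is contracted, it meets at most two earlier exceptional curves when it is created, and exactly one point on it is blown up afterwards. In either case, its total intersection number with the other contracted curves is at most 3.

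(b) A contracted curve with $\kappa_E(E\cdot F)=1$ meets some $A_j$, and that $A_j$ is then contracted. Each connected component of the contracted locus contains exactly one curve with $\kappa_E=1$. So there are at most $f_i$ such curves $E$, and $2k-f_i\le2g-2$.

(c) Let $E$ be horizontal and contracted. Let $\nu_E$ be its intersection number with the sum of all the $A_j$ in the three fibres. The map $E\to\mathbb P^1$ has total ramification at least $(3E\cdot F-\nu_E)/2$ over these three points. Since $E$ is rational, Riemann–Hurwitz gives $E\cdot F+\nu_E\ge4$. Now sum over $E$ and use $\sum\nu_E\le3f$. ∎

**Proposition 4.3.** *If $g\ge2$, then $(r-4)(g-1)<8$ and $r\le7$.*

*Proof.* Suppose that all $\varepsilon_i$ vanish. Then all $\gamma_i$ are involutions without fixed points on $C$, so $S$ is smooth. By (5) and (6), $\dim M=r(g-1)-4g=4$. This gives $b_2(S)=6<22$, which is impossible. So the sum in (5) is positive, and the first inequality follows.

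If $r\ge8$, then $g=2$. Equation (5) gives $\sum\varepsilon_i\le1$, whereas each $\varepsilon_i>1/8$. This is a contradiction. ∎

*Proof of Theorem B.* Surfaces with $\operatorname{rk}T\le4$ have at most two moduli. For the others, apply Lemma 3.2 with $H=G$, using $|\Sigma|\le r\le7$. ∎

## 5. Orders 3, 5 and 7

From now on $X$ is very general in one of the nine families, and we fix a presentation of $X$.

### Order 3

Here $d\ge5$, so $r\ge8$. By Proposition 4.3, $g=1$. Then $K_{\tilde S}\cdot F=0$, so no horizontal curve is contracted, and $X\to B/G$ is a genus one fibration.

The representation $V$ is the character of $G$ on $H^{1,0}(C)$. It has order 3 or 6 by Lemmas 3.1 and 3.3(a). Take $H=G$. Then $\Sigma$ is the set of points around which the monodromy on $H^1$ of the fibre is nontrivial. By (3), $|\Sigma|\le12$, and $|\Sigma|\le6$ if $V$ has order 3. Since $|\Sigma|\ge8$, the order is 6.

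*One fixed curve.* Let $A=\ker V$ be the subgroup of translations. Suppose that $A$ is trivial, so that $G=\mu_6$. An element $\tau\in G$ of order 3 has three fixed points on $C$, forming two $G$-orbits. Thus $1\times\tau$ induces a non-symplectic automorphism of order 3 that fixes two horizontal curves. This contradicts Lemma 3.3(b).

So $A$ is nontrivial. A generator of $\mu_6$ fixes no nonzero translation, because $1-\zeta_6$ is a unit. Hence $G$ is non-abelian and $|A|\ge3$. This completes the proof of Theorem A(1).

*No fixed curve.* Since $\sigma$ acts trivially on $\operatorname{NS}(X)$, it preserves the fibration. If it acted trivially on the base, it would act nontrivially on the 1-form of a general fibre. It would then have fixed points on that fibre, and so fix a curve.

Hence $\sigma$ acts on the base with order 3, and it preserves $\Sigma$. A set of at most 12 points invariant under such an automorphism contains at most four free orbits. Up to scaling, it depends on at most three parameters. This contradicts Lemma 3.3(c), as $d=6$.

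### Two lemmas for $p=5,7,11$

Let $\iota$ be the automorphism of $\mathbb Q^{\rm ab}$ that inverts the roots of unity of $p$-power order and fixes those of order prime to $p$.

**Lemma 5.1.** *The character of $G$ on $H^{1,0}(C)$ is not $\iota$-invariant. Some subgroup $P\subset G$ of order $p$ has $t\ge2$ fixed points on $C$, and*
$$g=p\cdot g(C/P)+\frac{p-1}2(t-2).\tag{7}$$

*Proof.* By Lemma 3.3(a), $V^\iota=V^*$. But $c^+(V)=1$ and $c^+(V^*)=0$. This proves the first claim.

By Eichler's trace formula, the trace of $\gamma\ne1$ is $1+\sum_x\xi_x/(1-\xi_x)$, where the $\xi_x$ are the rotation numbers at its fixed points. So some element of order divisible by $p$ has a fixed point. Let $P$ be generated by its power of order $p$. An abelian cover cannot have exactly one branch point, so $t\ge2$. Formula (7) is Riemann–Hurwitz. ∎

**Lemma 5.2.** *We have $g\ne(p-1)/2$.*

*Proof.* Otherwise $C$ is a cyclic $p$-fold cover of $\mathbb P^1$ with three branch points. For $p=5,7,11$, such a curve has cyclic automorphism group unless it is the Klein quartic. This is due to Lefschetz; see [KS].

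For the Klein quartic, $G\subset PSL_2(7)$ acts faithfully on $H^{1,0}(C)$ with determinant 1. So all ages in (3) are at least 1, and $r\le4$. This contradicts $r\ge d+3=5$.

Thus $G$ is cyclic. Under $\pi:B\times C\dashrightarrow X$, the form $\omega$ pulls back to a product $\alpha\wedge\beta$ of holomorphic 1-forms. The group $1\times P$ acts non-symplectically on $X$, because $C/P$ is rational. By Lemma 3.3(b), it induces $\langle\sigma\rangle$.

Let $x\in C$ be one of the three fixed points of $P$. Choose a coordinate $z$ at $x$ and a generator of $P$ that multiplies $z$ by $\zeta_p$. The map $\pi$ is defined at a general point of $B\times\{x\}$, and sends it to an isolated fixed point. Let $(w,w')$ be the weights of our generator there, with $1\le w,w'\le p-1$. Eigencoordinates at that point pull back to functions divisible by $z^w$ and $z^{w'}$. Hence $\beta$ vanishes at $x$ to order at least $w+w'-1$.

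Since $\beta$ has $p-3$ zeros, summing over the three points gives $\sum(w+w')\le p$. Each prime now gives a contradiction:

- For $p=5$, each term is at least 2.
- For $p=7$, the table shows that $w\ne w'$, so each term is at least 3.
- For $p=11$, the table gives $w/w'\in\{5,7,8,9\}$ in $\mathbb F_{11}$. This excludes $(1,1)$, $(1,2)$ and $(2,1)$, so each term is at least 4. ∎

### Order 5

Here $r\ge6$, so $g\le4$ by Proposition 4.3. By (7) and Lemma 5.2, $g=4$. Then (5) gives $\sum\varepsilon_i\le1/2$, while Lemma 4.1 gives $\sum\varepsilon_i>6/8$. This is a contradiction.

### Order 7

Here $r\ge5$, so $g\le8$. By (7) and Lemma 5.2, $g$ is 6 or 7.

Let $g=6$. Then $\sum\varepsilon_i\le3/4$. One element of type I or O would give $\sum\varepsilon_i>1/4+4/8$. So all $\gamma_i$ have type R, and $\dim M\ge60-24=36$. But Lemma 4.2 gives $\dim M\le30$.

Let $g=7$. Take any $\gamma\in G$ that has order divisible by 7 and has a fixed point on $C$. Let $P\subset\langle\gamma\rangle$ have order 7. By (7), $C/P$ is elliptic and $P$ has exactly two fixed points. The rotation numbers of a generator of $P$ at these points are mutually inverse, hence distinct. So $\gamma$ fixes both points, and no others.

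Let $\xi_1,\xi_2$ be the rotation numbers of $\gamma$. Then $\xi_1^7=\xi_2^7$ is the multiplier of $\gamma$ on the elliptic curve $C/P$, which has order prime to 7. Thus $\xi_1$ and $\xi_2$ have equal prime-to-7 parts and mutually inverse 7-parts. So $\iota$ exchanges them. By Eichler's formula, the whole character of $H^{1,0}(C)$ is $\iota$-invariant. This contradicts Lemma 5.1.

## 6. Order 11

Here $\operatorname{rk}T=20$ and $r\ge4$. By (7) and Lemma 5.2, $g\ge10$. Proposition 4.3 and (5) now give
$$r=4,\qquad\varepsilon_1+\varepsilon_2+\varepsilon_3+\varepsilon_4=2.$$

### Step 1. Bounding the genus

The four $\gamma_i$ are not all involutions. Otherwise $g(B)=1$, contrary to Lemma 3.1.

The quantity $2(g-h_i)$ equals $2g$ for type R and $g-1+f_i/2$ for type I. For type O it is at least $\frac43(g-1)$. We obtain the following bounds.

| types of the $\gamma_i$ | bound | reason |
|---|---|---|
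| at least one O | $g\le25$ | Lemma 4.1 |
| RRRR | $g\le9$ | (6) and Lemma 4.2(a) |
| RRRO | $g\le14$ | (6) and Lemma 4.2(a) |
| RRRI | $g\le10$ | (6) and Lemma 4.2(b) |
| RRII | $g\le21$ | (6) and Lemma 4.2(b) |
| RIII | $g\le45+f/2$ | (6) and Lemma 4.2(c) |

In the last row, $f$ is the total number of fixed points of the three involutions. Lemma 4.1 gives $f/8<2-1/8$, so $f\le14$. In summary:

**(i)** $g\le52$.

**(ii)** If $g>25$, the types are RIII and $f\le14$.

**(iii)** If at least three of the $\gamma_i$ have type R, then $g\le14$.

### Step 2. The group $P$ is a normal Sylow subgroup

Let $n_j$ be the ramification indices of $C\to C/G$, and put
$$\Theta=\frac{2g-2}{|G|}=-2+\sum_j\Big(1-\frac1{n_j}\Big).$$
One $n_j$ is divisible by 11. Hence $\Theta\ge5/66$, and $\Theta\ge7/44$ unless the indices are $(2,3,n)$. Since $2g-2\le102$, we get $|G|\le1346$.

Suppose that $G$ has a subgroup $Q$ of order 121. By Riemann–Hurwitz, $C/Q$ is rational and there are three branch points. If $Q$ were cyclic, two indices would equal 121, giving $2g-2\ge108$. So $Q=(\mathbb Z/11)^2$, and $C$ is the Fermat curve of degree 11 and genus 45. Its automorphism group is $Q\rtimes S_3$ [Tz]. Every involution is conjugate to a transposition of coordinates, and so has 12 fixed points. This contradicts (ii). Thus $P$ is a Sylow subgroup, of index at most 122.

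Suppose that $G$ is not 11-solvable. The only non-abelian simple group whose order is divisible by 11 and at most 1346 is $PSL_2(11)$. So $|G|$ is 660 or 1320. Then $\Theta\le102/660<7/44$, and the indices are $(2,3,n)$ with $11\mid n$. If $n\ge22$, then $\Theta\ge4/33$, which forces $G=PSL_2(11)$. But this group has no element of order $n$.

Hence $n=11$. Then $G$ is perfect and $g\ge26$. By (ii), $G$ is generated by involutions, which excludes $SL_2(11)$. So $G=PSL_2(11)$. Its involutions are conjugate and have centralizers of order 12, so each has 6 fixed points on $C$. Thus $f=18$, contradicting (ii).

So $G$ is 11-solvable. Let $N$ be its largest normal subgroup of order prime to 11. Then $NP$ is normal in $G$. If $P$ centralizes $N$, it is characteristic in $NP$, hence normal in $G$.

Otherwise, by coprime action, $P$ normalizes some Sylow subgroup $Q$ of $N$ and acts nontrivially on it, hence on its Frattini quotient. As $|Q|\le122$, the order $|Q|$ is then divisible by a prime power in $[2,122]$ congruent to 1 modulo 11. These are 23, 67 and 89. So $QP$ has order at least 253, and all its nontrivial elements have order at least 11. Riemann–Hurwitz gives $2g-2\ge253\cdot8/11=184$, contradicting (i).

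### Step 3. The form of $V$

By Schur–Zassenhaus, the centralizer of $P$ is $H=P\times H'$ with $11\nmid|H'|$. The index $e=[G:H]$ divides 10.

The group $P$ acts nontrivially on $V$, because $\mathbb Q(V)$ is a non-real subfield of $\mathbb Q(\zeta_{11})$. By Clifford theory,
$$V=\operatorname{Ind}_H^G(\psi\otimes U),$$
where $\psi$ is a nontrivial character of $P$ and $U$ is an irreducible representation of $H'$. Put $u=\dim U$. Every Galois automorphism fixing $\zeta_{11}$ fixes $V$, hence its $\psi$-isotypic part. Since $11\nmid|H'|$, the character of $U$ is rational.

Call a branch point of $B\to B/H$ or $C\to C/H$ *special* if its inertia group contains $P$. Its local monodromy has no nonzero fixed vector on $\psi\otimes U$. There cannot be exactly one special point, since the $P$-components of the local monodromies have product 1. The group $G/H$ permutes the special points freely, because a cyclic group containing $P$ lies in $H$.

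Let $s$ be the number of special points on $C/H$. By Lemma 5.1, $s\ge2$. Formula (2) reads
$$1=c(V)=\big(2g(C/H)-2+s\big)u+\sum_{\eta\text{ non-special}}\operatorname{codim}U^{\eta},\tag{8}$$
where $\eta$ runs over the local monodromies at the non-special points. So $C/H$ is rational and $s\in\{2,3\}$. As $e$ divides both $s$ and 10, we have $e\le2$.

It follows that $V$ has at least five Galois conjugates, so $\mathbb Q(V)=\mathbb Q(\zeta_{11})$. The ten conjugates are
$$V_j=\operatorname{Ind}_H^G(\psi^j\otimes U),\qquad j\in\mathbb F_{11}^*.$$
Put $b=b(V)$ and $\Delta_j=b^+(V_j)-b^-(V_j)$. Lemma 3.1 gives $b\ge2$. Since $c(V_j)=1$, equation (4) gives
$$|\Delta_j|=b\quad(j\ne\pm1),\qquad|\Delta_{\pm1}|=b-2.\tag{9}$$
On the other hand, (1) gives
$$\Delta_j=\sum(2\lambda-1).\tag{10}$$
Here the sum runs over the eigenvalues $e^{2\pi i\lambda}$, with $0<\lambda<1$, of all local monodromies of $B\to B/H$ on $\psi^j\otimes U$.

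Non-special points contribute zero to (10), because $U$ has rational character. So $B/H$ has a special point. Equivalently, some $\gamma_i$ has order divisible by 11. We call such a $\gamma_i$ special too; it lies in $H$.

If $e=2$, the double cover $B/H\to B/G$ therefore has at most three branch points, hence exactly two. So $B/H\cong\mathbb P^1$ in all cases. Lemma 3.3(c) now gives:

**(iv)** At least four local monodromies of $B\to B/H$ act nontrivially on $\psi\otimes U$.

We also have:

**(v)** If $e=1$, every special $\gamma_i$ has type R.

Indeed, a generator $\tau$ of $P$ is then central. By Lemma 3.3(b), $1\times\tau$ induces a generator of $\langle\sigma\rangle$. On $S$ it coincides with $\tau^{-1}\times1$, so it fixes the fibre $C/\langle\gamma_i\rangle$ pointwise. Since $\sigma$ fixes no curve, this curve is contracted, and hence rational.

### Step 4. The case $u=1$

*Suppose that $e=1$.* By (iv), every non-special $\gamma_i$ acts on $V$ by $-1$. If only two of the $\gamma_i$ were special, their eigenvalues would be mutually inverse. Then all $\Delta_j$ would vanish, contradicting (9).

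So at least three of the $\gamma_i$ are special, and they have type R by (v). The remaining one satisfies $2(g-h_i)\ge g-1$. Hence (6) gives
$$\dim M\ge3g-1\ge29.$$

Since $\dim V=1$, the form $\omega$ pulls back to a product $\alpha\wedge\beta$ on $B\times C$. This vanishes only along fibres of the two projections. Every contracted curve is therefore exceptional over $S$ or comes from such a fibre. So $M$ is orthogonal to all contracted curves, and embeds in $H^2(X,\mathbb Q)$. This gives $\dim M\le22$, a contradiction.

*Suppose that $e=2$.* At most two of the $\gamma_i$ are special. Each gives two special points of $B/H$. Their eigenvalues on $\psi^j\otimes U$ are $\pm\zeta_{11}^{aj}$ and $\pm\zeta_{11}^{-aj}$, for some $a\in\mathbb F_{11}^*$ and signs independent of $j$.

Define $\chi:\mathbb F_{11}^*\to\{\pm1\}$ by letting $\chi(x)=1$ exactly for $x=1,\dots,5$. A pair with equal signs contributes 0 to (10). The pair $\zeta_{11}^{aj},-\zeta_{11}^{-aj}$ contributes $-\chi(aj)$. Thus (9) forces $b=2$ and
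$$\Delta_j=-\chi(aj)-\chi(a'j)$$
for some $a,a'$, and this must vanish exactly for $j=\pm1$.

Put $y=a'/a$. Then exactly one $x\in\{1,\dots,5\}$ satisfies $\chi(yx)=-1$. But for $y=1,\dots,10$, the number of such $x$ is
$$0,\ 3,\ 2,\ 2,\ 2,\ 3,\ 3,\ 3,\ 2,\ 5 .$$
This is a contradiction.

### Step 5. The case $u\ge2$

By (8), $C/H$ has exactly two special points. Exactly one other local monodromy acts nontrivially on $U$, and it fixes a hyperplane. Since $U$ has rational character, it is a reflection of determinant $-1$.

Apply (2) to $\psi^j\otimes\mathbb C[H']$. It shows that each nontrivial eigenspace of $P$ on $H^1(C)$ has dimension at least $|H'|/2$. Therefore
$$|H'|\le2g/5.\tag{11}$$
In particular $g\ge15$, because $H'$ is non-abelian.

*Claim: $u=2$, and $B\to B/H$ has exactly two special and two non-special branch points.*

Let $e=1$. At least two of the $\gamma_i$ are special. By (v) and (iii), exactly two are. So the types are not RIII, and $g\le25$ by (ii). Then $|H'|\le10$ by (11), which forces $u=2$.

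Let $e=2$, and choose $x\in G\setminus H$. It exchanges the two special points of $C/H$. The character $\det U$ takes opposite values on the $H'$-components of their monodromies, because the product over all branch points is 1. Hence $1$, $\det U$ and $\det U^x$ are three distinct characters of $H'$, and $U\not\cong U^x$. It follows that
$$|H'|\ge2u^2+3\ge11.$$
By (11), $g>25$, so the types are RIII. By (i) and (11), $|H'|\le20$, so $u=2$. The element of type R is the only special one. Exactly two of the three involutions lie outside $H$, and $B\to B/H$ is unramified above the corresponding points. The third involution gives two non-special points. This proves the claim.

By (iv), both non-special monodromies act nontrivially on $U$. Since $U$ is two-dimensional with rational character, an element acting nontrivially is either a reflection, or has determinant 1 and no nonzero fixed vector. There are three cases.

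- *Neither is a reflection.* Then $b=4$ by (2). Only the four eigenvalues at the special points contribute to (10), so $|\Delta_j|<4$. This contradicts (9).

- *Exactly one is a reflection.* Then $b=3$. Taking determinants shows that the $H'$-component of one special monodromy acts as a reflection. The two eigenvalues of this monodromy are opposite, so together they contribute less than 1 in absolute value to (10). Thus $|\Delta_j|<3$, contradicting (9).

- *Both are reflections.* Consider the irreducible representation $W=\operatorname{Ind}_H^G(\psi\otimes\det U)$. On $B/H$, the character $\psi\otimes\det U$ has local monodromies $\xi,\xi^{-1},-1,-1$ with $\xi\ne1$. So $b^+(W)=b^-(W)=1$. On $C/H$ it has exactly three nontrivial local monodromies, so $c(W)=1$. Hence $W$ or $W^*$ contributes to (4). This is impossible, because $\dim W<\dim V$.

So no presentation exists for $p=11$. This completes the proof of Theorem A. ∎
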